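\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\def\Cscr{\mathcal{C}}
\def\Escr{\mathcal{E}}
\def\Gscr{\mathcal{G}}
\def\Lscr{\mathcal{L}}
\def\Mscr{\mathcal{M}}
\def\Nscr{\mathcal{N}}
\def\Oscr{\mathcal{O}}
\def\Pscr{\mathcal{P}}
\def\Uscr{\mathcal{U}}
\def\ZZ{\mathbb{Z}}
\def\nn{\mathfrak{n}}
\def\r{\rightarrow}
\def\Lotimes{\overset{L}{\otimes}}
\def\ctimes{\mathbin{\widehat{\otimes}}}
\def\mod{\operatorname{mod}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qch}{Qch}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\trdeg}{trdeg}

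\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Crepant resolutions from non-commutative ones]
{Crepant resolutions from non-commutative ones:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Crepant resolutions, derived equivalence, McKay correspondence}

\begin{document}
\begin{abstract}
We give a short proof of Van den Bergh's theorem that, under a bound on the
dimension of a fiber product, the moduli space of stable modules over a
non-commutative crepant resolution yields a derived equivalent crepant
resolution. Regularity, crepancy and the equivalence all come from one
splitting, which is given by a trace. In dimension three the intersection
theorem is no longer needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
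Let $R$ be a normal Gorenstein domain over an algebraically closed field $k$
of characteristic zero, with spectrum $X$. Following Van den Bergh
\cite{VdB}, an algebra $A=\End_R(M)$ with $M\neq0$ reflexive is called a
\emph{non-commutative crepant resolution} of $R$ if it is Cohen-Macaulay over
$R$ and its global dimension is finite.

The main theorem of \cite{VdB} (Theorem 6.3.1 there, Theorem \ref{main}
below) leads from such an algebra back to geometry. Let $Y$ be the main
component of a moduli space of stable $A$-modules. The theorem says that if
$Y\times_XY$ is small enough then $Y$ is a crepant resolution of $X$, derived
equivalent to $A$. Its principal application is the following
\cite[Theorem 6.6.3]{VdB}.

\begin{theorem}\label{three}
Let $R$ be of dimension three, with terminal singularities.
\begin{enumerate}
\item $X$ admits a crepant resolution precisely when $R$ admits a
non-commutative one.
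\item Any two crepant resolutions, of either kind, are derived equivalent.
\end{enumerate}
\end{theorem}

The proof of the main theorem in \cite{VdB} follows the work of Bridgeland,
King and Reid on the McKay correspondence \cite{BKR}, which builds on
\cite{BM}. The survey \cite{VdBICM} refers to the same argument, and we know
of no other. That argument has two halves. In the first, the intersection
theorem of commutative algebra shows that distinct points of $Y$ give
orthogonal $A$-modules. In the second, the regularity of $Y$ is deduced from
the Kodaira-Spencer map and from a stronger form of the intersection theorem,
the regularity criterion of \cite{BM,BI}. One then passes to an equivalence
by spanning classes, relative Serre functors and indecomposability, and to
crepancy by the Grothendieck existence theorem.

In this paper we keep the first half and replace all of the second. Let
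$\Mscr$ be the universal bundle and put $B=R\Gamma(Y,\Mscr^\ast\otimes\Mscr)$.
A trace shows that $B\cong A\oplus B'$, however singular $Y$ may be.
Orthogonality shows that $\Mscr\Lotimes_AB'$ lives in strictly negative
degrees. Hence
\[
\Hom_A(B',B)=\Hom_Y(\Mscr\Lotimes_AB',\Mscr)=0,
\]
which forces $B'=0$. The theorem follows in a few lines. This argument, given
in \S\ref{splitting} and \S\ref{end}, is our contribution.

Of the intersection theorem only the basic inequality remains, and it is used
once. We do not remove it in dimension $\ge4$. In dimension $\le3$ it is
applied only to a complex with two terms, for which it is Krull's principal
ideal theorem. Thus Theorem \ref{three} is obtained without any of the
homological conjectures. The same holds for the case $\dim V=3$ of the main
theorem with $A=\operatorname{Sym}(V)\ast G$ and $G\subset\operatorname{SL}(V)$
finite, which is the derived McKay correspondence.

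No result of \cite{VdB} is assumed. In \S\ref{dim3} we deduce Theorem
\ref{three}. The further arguments needed there are known, and we include
them in full.

\section{Conventions}
The ring $R$ is noetherian of finite Krull dimension, but it need not be
finitely generated over $k$. We work with right modules unless we say
otherwise. Reflexive modules are finitely generated, and ``Cohen-Macaulay''
stands for ``maximal Cohen-Macaulay''. Resolutions are projective.

Let $f:Y\r X$ be projective and birational, with $Y$ integral. Since $R$ is
universally catenary we have, for $z\in Y$ and $x=f(z)$,
\begin{equation}\label{dimformula}
\dim\Oscr_{Y,z}=\dim\Oscr_{X,x}-\trdeg_{k(x)}k(z).
\end{equation}
For a vector bundle $\Escr$ on $Y$, Grothendieck duality reads
\begin{equation}\label{GD}
R\Gamma(Y,\Escr^\ast\otimes f^!\Oscr_X)\cong\RHom_R(R\Gamma(Y,\Escr),R).
\end{equation}
A resolution $f$ is crepant if $\omega_Y\cong f^\ast\omega_X$, that is, if
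$f^!\Oscr_X\cong\Oscr_Y$.

Let $M\ne0$ be reflexive and suppose that $A=\End_R(M)$ is Cohen-Macaulay. We
write $X^\circ$ for the open set where $M$ is locally free. Its complement
has codimension $\ge2$. So a map of reflexive modules which is invertible
over $X^\circ$ is invertible. In particular the trace $\tr:A\r R$ gives
isomorphisms of bimodules $A\cong\Hom_R(A,R)=\RHom_R(A,R)$. By adjunction
\begin{equation}\label{CY}
\RHom_A(N,A)\cong\RHom_R(N,R)
\end{equation}
as complexes of left $A$-modules. If $N\neq0$ is a finitely generated module
of finite projective dimension, it follows that
\begin{equation}\label{pd}
\pd_AN=\max\{i\mid\Ext^i_R(N,R)\neq0\}\le\dim R.
\end{equation}
The same holds after localization. Hence a non-commutative crepant resolution
in our sense is homologically homogeneous, as is required in
\cite[Definition 4.1]{VdB}.

We use the intersection theorem of Peskine-Szpiro and Roberts in its basic
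form \cite[\S9.4]{BH}.
\begin{theorem}\label{NIT}
Let $0\r F_\ell\r\cdots\r F_0\r0$ be a complex of finite free modules over a
noetherian local $k$-algebra $S$. If its homology is non-zero and of finite
length then $\dim S\le\ell$.
\end{theorem}
For $\dim R\le3$ we need only $\ell\le1$, and this case is elementary. For
$\ell=0$ it is clear. Let $\ell=1$ and $\dim S>0$. The differential is
invertible at every non-maximal prime, so it is a square matrix. Its
determinant is a non-unit which lies in no non-maximal prime. Hence
$\dim S\le1$ by Krull's theorem.

\section{Moduli spaces of representations}
In this section and the next, $A=\End_R(M)$ is a non-commutative crepant
resolution. Fix a decomposition $M=\bigoplus_{i=1}^pM_i$, with idempotents
$e_i\in A$, and put $\alpha=(\rk M_i)_i$. Fix $\lambda\in\ZZ^p$ such that
\begin{equation}\label{generic}
(\lambda,\alpha)=0,\qquad(\lambda,\beta)\neq0\quad\text{for }0<\beta<\alpha.
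\end{equation}
Let $R\r K$ be a map to an algebraically closed field. An
$A\otimes_RK$-module $V$ with dimension vector $(\dim_KVe_i)_i=\alpha$ is
\emph{stable} if $(\lambda,\beta)>0$ for the dimension vector $\beta$ of each
non-zero proper submodule. As usual, a non-zero map between stable modules is
invertible, and their endomorphisms are scalars. A \emph{family} over an
$X$-scheme $Z$ is a vector bundle on $Z$ with an action of
$A\otimes_R\Oscr_Z$ whose geometric fibers are stable of dimension vector
$\alpha$.

Families up to local isomorphism are represented by a projective $X$-scheme
$W$, with a universal family $\Uscr$. This reduces to the case of quivers as
follows. Generators of the $R$-modules $e_iAe_j$ define a finite quiver
$\Gamma$ and a surjection $R\otimes_kk\Gamma\r A$. By \eqref{generic} and
\cite{King}, the stable representations of $\Gamma$ of dimension $\alpha$
have a fine moduli space $W_\Gamma$. It is projective over the spectrum of
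the ring of invariants, and this ring is generated by finitely many traces of
oriented cycles \cite{LP}. Let $W\subset W_\Gamma\times X$ be the closed
subscheme on which the kernel of $R\otimes_kk\Gamma\r A$ acts as zero. The
elements of $A$ are integral over $R$, and hence so are their traces on $W$.
Thus $W$ is projective over a finite $R$-algebra, and so over $R$.

By Morita theory the families over an $X^\circ$-scheme are the twists of
$\Hom_R(M,R)$ by line bundles. So $W\r X$ is an isomorphism over $X^\circ$.
Let $Y$ be the closure of $X^\circ$ in $W$, let $f:Y\r X$ be the structure
map and put $\Mscr=\Uscr|_Y$. Then $Y$ is integral and $f$ is projective and
birational. The functor
\[
\Phi:D^b(\coh(Y))\r D^b(\mod(A)),\qquad C\mapsto R\Gamma(Y,C\otimes\Mscr)
\]
has the left adjoint $\Psi=-\Lotimes_A\Mscr^\ast$. Since $A$ has finite
global dimension, the values of $\Psi$ are perfect complexes. We can now
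state the main theorem.

\begin{theorem}\label{main}
Suppose that for all $x\in X$ we have
\[
\dim\bigl((Y\times_XY)\times_X\Spec\Oscr_{X,x}\bigr)\le\dim\Oscr_{X,x}+1.
\]
Then $Y$ is regular, $f$ is crepant, and $\Phi$ is an equivalence with
inverse $\Psi$.
\end{theorem}

For a closed point $y\in Y$ let $\Oscr_y$ be the skyscraper sheaf and let
$\Mscr_y=\Phi\Oscr_y$ be the fiber of $\Mscr$. Stability enters the proof
only through the next lemma. It is a standard type of statement about fine
moduli spaces, going back to Mukai \cite{Mukai}.

\begin{lemma}\label{H0}
The counit $\Psi\Mscr_y\r\Oscr_y$ induces an isomorphism
$\Mscr_y\otimes_A\Mscr^\ast\cong\Oscr_y$ on $H^0$.
\end{lemma}
\begin{proof}
Let $\Mscr_1,\Mscr_2$ be the two pullbacks of $\Mscr$ to $Y\times_XY$, and
let $\Cscr$ be the tensor product of $\Mscr_1$ and $\Mscr_2^\ast$ over
$A\otimes_R\Oscr_{Y\times_XY}$. The fiber of $\Cscr$ at a geometric point
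$(u,v)$ is dual to the space of module maps $\Mscr_u\r\Mscr_v$, so its
dimension is $\le1$. Hence $\Cscr$ is locally cyclic. In other words it is a
line bundle on a closed subscheme $Z$.

On $Z$ the tautological map $\Mscr_1\r\Mscr_2\otimes\Cscr$ is $A$-linear and
non-zero on every fiber. By stability it is invertible. So the two
projections $Z\r Y\subset W$ are equal, that is, $Z$ is a subscheme of the
diagonal $\Delta$. Evaluation gives a surjection $\Cscr\r\Oscr_\Delta$, which
must then be an isomorphism. Restrict it to $\Spec k(y)\times_XY$ and push it
forward along the finite map to $Y$.
\end{proof}

\section{Proof of the main theorem}
\subsection{Orthogonality}
The following lemma is due to Bridgeland, King and Reid \cite{BKR}, and to
Van den Bergh in the present setting, and the idea of the proof is theirs. It
is the only place where the hypothesis on $Y\times_XY$ is used.

\begin{lemma}\label{support}
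For every closed point $y\in Y$ the complex $\Psi\Mscr_y$ is supported at $y$.
\end{lemma}
\begin{proof}
Put $x=f(y)$, $\kappa=k(x)$ and $n=\dim\Oscr_{X,x}$. The support lies in
$f^{-1}(x)$. So let $y'\ne y$ be a closed point of this fiber. We have to show
that the groups
\[
T_i=H^{-i}(\Psi\Mscr_y\Lotimes\Oscr_{y'})=\Tor_i^A(\Mscr_y,\Mscr_{y'}^\ast)
\]
vanish. By Lemma \ref{H0} we have $T_0=0$. Since $R$ is Gorenstein,
\eqref{CY} gives $\RHom_A(\Mscr_{y'},A)\cong\Mscr_{y'}^\ast[-n]$, whence
$T_i\cong\Ext^{n-i}_A(\Mscr_{y'},\Mscr_y)$. This is zero for $i>n$. For $i=n$
it equals $\Hom_Y(\Psi\Mscr_{y'},\Oscr_y)$, which is zero by Lemma \ref{H0}.
Thus
\begin{equation}\label{range}
T_i=0\quad\text{unless }1\le i\le n-1.
\end{equation}

Next we let both points vary. Let $\hat R$, $O$, $O'$ be the completed local
rings at $x$, $y$, $y'$, and choose a coefficient field
$\kappa\subset\hat R$. Put $S=O\ctimes_\kappa O'$. This noetherian semi-local
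ring plays the role of $Y\times Y$ near $(y,y')$. Modulo its radical $J$ it is
$k(y)\otimes_\kappa k(y')$, a product of fields. By \eqref{dimformula} it has
dimension $2n$ at each maximal ideal. Let $I\subset S$ be generated by the
elements $\delta_r=r\otimes1-1\otimes r$ for $r\in R$. Then $S/I$ is a product
of completed local rings of $Y\times_XY$ at points over $x$. So
$\dim S/I\le n+1$.

Put $\hat A=\hat R\otimes_RA$ and $\Lambda=O\ctimes_\kappa\hat A$. The ring
$\Lambda$ is noetherian. As an $O$-module it is a product of copies of $O$,
and hence flat. Take a resolution $P_\bullet$ of $\Mscr\otimes O$ by finite
free $\Lambda$-modules, and define
\[
Q=P_\bullet\otimes_\Lambda\bigl(S\otimes_{O'}(\Mscr^\ast\otimes O')\bigr).
\]
This is a complex of finite free $S$-modules. It has two properties.
\begin{enumerate}
\item $H_i(Q/JQ)=T_i$. Indeed, by flatness over $O$ the complex
$k(y)\otimes_OP_\bullet$ is a free $\hat A$-resolution of $\Mscr_y$, and
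$Q/JQ$ is its tensor product with $\Mscr_{y'}^\ast$.
\item $I$ kills the homology of $Q$. Indeed, $\delta_r$ is central in
$\Lambda$ and kills $\Mscr\otimes O$. So it is null-homotopic on $P_\bullet$,
and hence on $Q$.
\end{enumerate}

Suppose that some $T_i$ is non-zero. By (1) and \eqref{range} there is a
maximal ideal $\nn$ of $S$ such that $Q_\nn$ is homotopy equivalent to a
non-zero minimal complex $F$ in degrees $1,\ldots,n-1$. Choose
$t_1,\ldots,t_{n+1}\in\nn$ which generate an $\nn$-primary ideal of $S_\nn$
together with $I$, and put $\bar S=S_\nn/(t_1,\ldots,t_{n+1})$. By (2), $F$ is
split exact at the primes not containing $I$. So the non-zero minimal complex
$F\otimes\bar S$ has homology of finite length. Its length is $\le n-2$, while
$\dim\bar S\ge2n-(n+1)=n-1$. This contradicts Theorem \ref{NIT}.
\end{proof}

\subsection{The splitting}\label{splitting}
We view $B=R\Gamma(Y,\Mscr^\ast\otimes\Mscr)$ as a complex of left
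$A$-modules, through the action on $\Mscr^\ast$. Let $\iota:A\r B$ send $1$ to
the identity of $\Mscr$. By the projection formula the unit
$N\r\Phi\Psi N$ is the map $1\otimes\iota:N\r N\Lotimes_AB$.

\begin{lemma}\label{split}
There is a map $t:R\Gamma(Y,\Oscr_Y)\r R$ in $D(R)$ which is invertible over
$X^\circ$. Furthermore $\iota$ has a left inverse in the derived category of
left $A$-modules.
\end{lemma}
\begin{proof}
The complex $N=R\Gamma(Y,\Mscr)$ is perfect over $A$, and
$R\Gamma(Y,\Oscr_Y)$ acts on it by the cup product. Using \eqref{CY} we define
$t$ as the composition
\[
R\Gamma(Y,\Oscr_Y)\r\RHom_A(N,N)\cong N\Lotimes_A\RHom_R(N,R)\r R,
\]
where the last arrow is evaluation. Over $X^\circ$ the map $f$ is an
isomorphism and $A$ acts as the full endomorphism algebra of the vector bundle
$\Mscr$. So both arrows are invertible there, by Morita theory. In particular
$t(1)\in R$ is invertible on $X^\circ$, and hence it is a unit.

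Composing $t$ with the trace $\Mscr^\ast\otimes\Mscr\r\Oscr_Y$ we get a map
$B\r R$ whose restriction along $\iota$ is $t(1)\tr$. By adjunction it
corresponds to a map of left $A$-modules $\rho:B\r\RHom_R(A,R)\cong A$. Since
$\tr$ corresponds to $1\in A$, the map $\rho\iota$ is multiplication by $t(1)$.
\end{proof}

\begin{remark}
Splittings of $R\r R\Gamma(Y,\Oscr_Y)$ are familiar from Kov\'acs' criterion
for rational singularities \cite{Kovacs}. If $R$ is finitely generated then
the existence of $t$ also follows, by resolving $Y$, from the theorem of
Stafford and Van den Bergh that $R$ has rational singularities \cite{SV}. We
use neither result.
\end{remark}

\begin{proposition}\label{key}
The map $\iota$ is an isomorphism, and $\Psi\Mscr_y\cong\Oscr_y$ for every
closed point $y\in Y$.
\end{proposition}
\begin{proof}
Let $B'$ be the cone of $\iota$. Complete the counit to a triangle
\[
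K_y\r\Psi\Mscr_y\r\Oscr_y\r K_y[1].
\]
By Lemmas \ref{H0} and \ref{support}, $K_y$ is supported at $y$ and has
cohomology only in degrees $\le-1$. As the support is a point,
\begin{equation}\label{point}
H^i(\Phi K_y)=\Gamma(Y,H^i(K_y)\otimes\Mscr).
\end{equation}
So $\Phi K_y$ also lives in degrees $\le-1$. Applying $\Phi$ to the counit
gives a map $\Phi\Psi\Mscr_y\r\Mscr_y$ which is left inverse to the unit.
Hence the cone of the unit is $\Phi K_y$. That is, as complexes of
$R$-modules,
\begin{equation}\label{fiber}
\Mscr_y\Lotimes_AB'\cong\Phi K_y.
\end{equation}
The left hand side is the derived fiber at $y$ of the perfect complex
$\Mscr\Lotimes_AB'$. Since $y$ is arbitrary, Nakayama's lemma shows that this
complex has cohomology only in degrees $\le-1$. It therefore has no non-zero
map to a sheaf, and adjunction gives
\[
\Hom_{D(A^{\mathrm{op}})}(B',B)=\Hom_Y(\Mscr\Lotimes_AB',\Mscr)=0.
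\]
But $B'$ is a direct summand of $B$ by Lemma \ref{split}. So $B'=0$. Now
\eqref{fiber} and \eqref{point} yield $K_y=0$.
\end{proof}

\subsection{End of the proof}\label{end}
By Proposition \ref{key}, $\Oscr_y$ is perfect for every closed point $y$.
Hence $Y$ is regular.

By the same proposition the unit $N\r\Phi\Psi N$ is always invertible. So the
cone $C$ of any counit $\Psi\Phi E\r E$ satisfies $\Phi C=0$. Then
\[
\RHom_Y(\Oscr_y,C)=\RHom_Y(\Psi\Mscr_y,C)=\RHom_A(\Mscr_y,\Phi C)=0
\]
for all closed points $y$. The Koszul resolution shows that the left hand side
is a shift of the derived fiber of $C$ at $y$. So $C=0$, and $\Phi$, $\Psi$
are inverse equivalences.

Finally, by \eqref{GD} the map $t$ corresponds to a map
$s:\Oscr_Y\r f^!\Oscr_X$, which is invertible over $X^\circ$. By \eqref{GD}
again and $B=A$, the map $\Phi(\Mscr^\ast\otimes s)$ has source $A$ and target
$\RHom_R(A,R)=\Hom_R(A,R)$. These are reflexive modules, so this map is
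invertible. Since $\Phi$ is an equivalence, $\Mscr^\ast\otimes s$ is
invertible, and hence so is $s$. Thus $f$ is crepant. This proves Theorem
\ref{main}. \qed

\section{Three dimensional singularities}\label{dim3}
We now assume $\dim R=3$. Theorem \ref{three} is the conjunction of the three
propositions below. The first is deduced from the main theorem as in
\cite{VdB}. The second uses the tilting bundle of \cite{VdBflops}. The third
is due to Iyama and Reiten \cite{IR}, and we give the proof of Iyama and
Wemyss \cite{IW}. As noted in \cite{VdBICM}, it makes an appeal to Bridgeland's
theorem on flops \cite{Br} unnecessary.

We need the basic theorem of tilting theory \cite[Theorem 4.3]{Keller}. Let
$\Escr$ be $\Qch(Y)$ or $\Mod(A)$, and let $P\in\Escr$ be perfect, with
$\Ext^{>0}(P,P)=0$ and $P^\perp=0$ in $D(\Escr)$. Then $\RHom(P,-)$ is an
equivalence $D(\Escr)\r D(\End(P))$, with inverse $-\Lotimes_{\End(P)}P$. It
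matches the compact objects, which are the perfect complexes.

\begin{proposition}
Every non-commutative crepant resolution $A=\End_R(M)$ is derived equivalent
to a crepant resolution of $X$.
\end{proposition}
\begin{proof}
The $A$-module $\Hom_R(M,R)$ has a finite projective resolution. Its terms
have the form $\Hom_R(M,N_j)$ with $N_j\in\add M$. Comparing ranks we find
$\sum_j(-1)^j\rk N_j=1$. Replacing $M$ by $M\oplus\bigoplus_jN_j$ preserves
the Morita class of $A$, and provides a decomposition for which $\alpha$ is
primitive. Then a general $\lambda$ orthogonal to $\alpha$ satisfies
\eqref{generic}.

It remains to check the hypothesis of Theorem \ref{main} at a point $x$ of
codimension $n\le3$. Take an irreducible component of
$(Y\times_XY)\times_X\Spec\Oscr_{X,x}$, and suppose that its generic point
lies over a point of $X$ of codimension $c$. If $c=0$ then the component is
the diagonal, of dimension $n$. If $c>0$ then by \eqref{dimformula} the fiber
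of $f$ over that point has dimension $\le c-1$. So the component has dimension
at most $(n-c)+2(c-1)\le n+1$.
\end{proof}

\begin{proposition}
If $R$ is terminal then every crepant resolution $f:Y\r X$ is derived
equivalent to a non-commutative crepant resolution of $R$.
\end{proposition}
\begin{proof}
As $R$ is terminal, $f$ contracts no divisor. By \eqref{dimformula} its fibers
have dimension $\le1$, and it is an isomorphism away from finitely many points
of codimension three. Thus $H^i(Y,-)=0$ on $\Qch(Y)$ for $i\ge2$, and
$H=H^1(Y,\Oscr_Y)$ has finite length. By \eqref{GD} the complex
$R\Gamma(Y,\Oscr_Y)$ is its own $R$-dual. Taking $H^2$ gives
$\Ext^3_R(H,R)=0$, so that $H=0$.

Let $\Lscr$ be very ample. Use generators of the $R$-module
$\Ext^1_Y(\Lscr,\Oscr_Y)$ to form an extension
$0\r\Oscr_Y^m\r\Nscr\r\Lscr\r0$, and put $\Pscr=\Oscr_Y\oplus\Nscr$. Then
$\Ext^1_Y(\Pscr,\Oscr_Y)=0$, and $\Pscr$ is globally generated because $H=0$.
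Since $\Ext^1_Y(\Pscr,-)$ is right exact we get $\Ext^{>0}_Y(\Pscr,\Pscr)=0$.

Suppose that $\Gscr\in\Qch(Y)$ satisfies $\RHom_Y(\Pscr,\Gscr)=0$. Then
$\Gscr$ and $\Gscr\otimes\Lscr^{-1}$ have no cohomology. The Koszul complex on
a set of generating sections of $\Lscr$ gives an exact sequence
\[
(\Gscr\otimes\Lscr^{-1})^{\oplus b}\r\Gscr^{\oplus a}\r\Gscr\otimes\Lscr\r0.
\]
As $H^2(Y,-)=0$, it shows that $\Gscr\otimes\Lscr$ has no cohomology either.
By induction the same holds for all $\Gscr\otimes\Lscr^j$ with $j\ge0$, and so
$\Gscr=0$. Now for any complex $C$ there are exact sequences
\[
0\r\Ext^1_Y(\Pscr,H^{i-1}(C))\r\Ext^i_Y(\Pscr,C)\r\Hom_Y(\Pscr,H^i(C))\r0.
\]
Hence if $H^i(C)\ne0$ then $\RHom_Y(\Pscr,C)$ has cohomology in degree $i$ or
$i+1$.

In particular $\Pscr^\perp=0$, so that $D(\Qch(Y))\cong D(A)$ for
$A=\End_Y(\Pscr)$. If $N\in\mod(A)$ then $N\Lotimes_A\Pscr$ has coherent
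cohomology, and it is bounded by what we just saw. As $Y$ is regular it is
perfect, and therefore so is $N$. Hence $D^b(\coh(Y))\cong D^b(\mod(A))$.

By \eqref{GD} we have $\RHom_R(A,R)\cong A$, so $A$ is Cohen-Macaulay. Its
summand $M=\Gamma(Y,\Pscr)$ is thus reflexive. The map $A\r\End_R(M)$ is
invertible in codimension one, and hence invertible. Finally $A$ has finite
global dimension by \eqref{pd}.
\end{proof}

\begin{proposition}
Any two non-commutative crepant resolutions $A=\End_R(M)$ and $A'=\End_R(M')$
are derived equivalent.
\end{proposition}
\begin{proof}
Put $T=\Hom_R(M,M')$. The map $A'\r\End_A(T)$ is invertible, since this is so
in codimension one and both sides are reflexive. As $T$ is reflexive,
\eqref{pd} shows that $T$ has a projective $A$-resolution
$0\r P_1\r P_0\r T\r0$, and that $T$ is projective at primes of height
$\le2$. Consider the exact sequence
\[
0\r A'\r\Hom_A(P_0,T)\r\Hom_A(P_1,T)\r\Ext^1_A(T,T)\r0.
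\]
The last term is supported at maximal ideals of height three. At such an ideal
the first three terms have depth $3$, $\ge2$ and $\ge2$. So the last term has
positive depth and finite length, and hence it is zero.

By symmetry $T$ has projective dimension $\le1$ as a left $A'$-module, with
$\Ext^1_{A'}(T,T)=0$ and with endomorphisms given by $A$. Applying
$\Hom_{A'}(-,T)$ to a projective resolution gives an exact sequence
$0\r A\r T^0\r T^1\r0$ with $T^i\in\add T_A$. Thus $T^\perp=0$ in $D(A)$, and
$\RHom_A(T,-)$ is the required equivalence.
\end{proof}

\end{document}
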